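\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Connection formulas for type $d$-$E_7^{(1)}$]
{Lax pair and connection formulas for the additive difference
Painlev\'e equation of type $E_7^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The scalar Lax pair of the additive difference Painlev\'e equation of type
$E_7^{(1)}$ is used to determine the behavior of almost all solutions as the
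time $n$ tends to $+\infty$ and to $-\infty$. The two constants of
integration at each end are expressed through the connection matrix of the
Lax equation. The constants at the two ends are related by explicit formulas
in gamma and trigonometric functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Sakai's list \cite{Sakai} divides the discrete Painlev\'e equations into
elliptic, multiplicative ($q$-) and additive ($d$-) ones. The additive
equations from type $D_4^{(1)}$ downward are B\"acklund transformations of
Painlev\'e differential equations. Those of types $E_6^{(1)}$, $E_7^{(1)}$
and $E_8^{(1)}$ are not, and much less is known about their solutions.

We study the $d$-$E_7^{(1)}$ equation \cite{KNY, Nagao}, with the step scaled
to $\delta=1$. For a quadruple $c=(c_1,\dots,c_4)\in\C^4$ put
\[
c_0:=\tfrac14(c_1+c_2+c_3+c_4),\qquad c_{ij}:=c_i+c_j-2c_0 .
\]
Note that $c_{12}=-c_{34}$, $c_{13}=-c_{24}$, $c_{14}=-c_{23}$. Given
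quadruples $a,b$, put
\[
A(x):=\prod_{i=1}^4(x-a_i),\quad B(x):=\prod_{i=1}^4(x-b_i),\quad
v:=2(a_0-b_0)-\tfrac12,\quad v_n:=v-2n .
\]
The equation for $(f_n,g_n)$, $n\in\Z$, is
\begin{align}
\frac{(f_n-g_n-v_n)(f_n-g_{n-1}-v_n-1)}{(f_n-g_n)(f_n-g_{n-1})}
&=\frac{A(f_n+n)}{B(f_n)},\label{eq:P1}\\
\frac{(f_n-g_n-v_n)(f_{n+1}-g_n-v_n+1)}{(f_n-g_n)(f_{n+1}-g_n)}
&=\frac{A(g_n+v_n+n)}{B(g_n)}.\label{eq:P2}
\end{align}
A common translation of $f,g,a_i,b_i$ gives the normalization
$v=a_1+a_4-b_3$ of \cite{Nagao}. Throughout we assume that
\begin{equation}\label{eq:gen}
v\notin\Z,\quad\text{and no two of }a_1,\dots,a_4,b_1,\dots,b_4
\text{ differ by an integer}.
\end{equation}

Let us review the earlier work. In \cite{Boalch} a Lax pair for type
$d$-$E_7^{(1)}$ was found in the form of a Fuchsian system. In
\cite{KNY, Nagao} a scalar difference Lax pair was given, and the main
theorem of \cite{Nagao} says that it is compatible exactly when
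\eqref{eq:P1} and \eqref{eq:P2} hold. In \cite{Borodin, Krichever, AB, OR}
deformations of additive difference systems which preserve Birkhoff's
connection matrix were constructed. In \cite{Matsumoto} the spaces of initial
conditions of types $d$-$E_7^{(1)}$ and $d$-$E_8^{(1)}$ were identified with
moduli spaces of connections, and in \cite{MNR} the monodromy manifold of type
$d$-$E_6^{(1)}$ was described. A further use of a Lax pair is to solve the
nonlinear connection problem, that is, to find the asymptotics of the general
solution at both ends of the time axis and to relate them. This was done in
\cite{Jimbo} for ${\rm P_{VI}}$, and in \cite{Mano, Roffelsen} for
$q$-${\rm P_{VI}}$. We know of no such result for an additive equation of
type $E$.

Here we solve this problem for type $d$-$E_7^{(1)}$. Almost every solution has
constants $(\theta_\pm,s_\pm)$ with $|\re\theta_\pm|\le1$, and when the
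inequality is strict,
\[
\frac{f_n}{f_n+n}\sim s_\pm|n|^{\theta_\pm},\qquad
\frac{f_n-g_n}{f_n-g_n-v_n}\sim s_\pm^2|n|^{2\theta_\pm}
\qquad(n\to\pm\infty).
\]
We prove this with error terms, treat the boundary cases
$|\re\theta_\pm|=1$, and compute $(\theta_-,s_-)$ from $(\theta_+,s_+)$.

The strategy is borrowed from the works just cited. The factorization of a
connection matrix into two hypergeometric ones is due to Mano \cite{Mano} in
the $q$-case (see also \cite{ORS}, and \cite{Krichever} for local factors of
additive connection matrices). The gluing of two model solutions follows
\cite{ILP, Roffelsen}, and the use of kernels of the connection matrix as
coordinates follows \cite{ORS, Roffelsen}.

The plan is as follows. In Section \ref{sec:Lax} the Lax pair is turned into a
Riemann--Hilbert problem. In Section \ref{sec:hyp} its connection matrix is
decomposed into two explicit factors. In Section \ref{sec:main} we prove the
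asymptotic formulas (Theorem \ref{thm:asym}) and the connection formulas
(Theorem \ref{thm:main}). Section \ref{sec:cr} contains concluding remarks.

\section{The connection matrix of the Lax pair}\label{sec:Lax}

In Section \ref{subsec:Lax} we attach a connection matrix to the Lax equation.
In Section \ref{subsec:pres} we show that the $d$-$E_7^{(1)}$ evolution is
characterized by the constancy of this matrix. This is in the spirit of
\cite{Borodin, OR}; we give proofs since the precise normalization is needed
later. We write $\N=\{0,1,\dots\}$,
$c+\N=\{c_j+m: 1\le j\le4,\ m\in\N\}$ and so on, and
\[
S_c(x):=\prod_{j=1}^4\sin\pi(x-c_j),\quad
\Gamma_c(x):=\prod_{j=1}^4\Gamma(x-c_j),\quad
\Gamma_c^*(x):=\prod_{j=1}^4\Gamma(1+c_j-x),
\]
so that $\Gamma_c\Gamma_c^*=\pi^4/S_c$. Powers take their principal values,
and $(u;u')$ is the matrix with rows $u,u'$.

\subsection{Lax equations and a Riemann--Hilbert problem}\label{subsec:Lax}
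We work at time $0$. The statements at time $n$ follow by replacing $a_i,v$
with $a_i-n,v_n$. Call $(f,g)\in\C^2$ \emph{admissible} if
$f\notin(a+\Z)\cup(b+\Z)$ and $f-g\ne0,v$, and put
\[
\rho:=\frac{f-g}{f-g-v}\in\C\setminus\{0,1\}.
\]
The Lax pair of \cite{Nagao} consists of
\begin{equation}\label{eq:L2}
(x-f)\ov y(x)=(x-g-v)y(x+1)-(x-g)y(x)
\end{equation}
and $L_1[y]=0$, where, with $\ov y$ defined by \eqref{eq:L2},
\begin{equation}\label{eq:L1}
\begin{split}
L_1[y]:={}&\frac{A(x)\ov y(x)}{x-g-v}-\frac{B(x-1)\ov y(x-1)}{x-g-1}\\
&+v\Big[\frac{B(g)}{(f-g)(x-g-1)}-\frac{A(g+v)}{(f-g-v)(x-g-v)}\Big]y(x).
\end{split}
\end{equation}

Let $\M$ be the set of $1$-periodic meromorphic $2\times2$ matrices $C(x)$
such that
\[
S_aC\text{ is entire},\qquad \det C=-S_b/S_a,\qquad
C\to e^{\mp\pi iv}I\quad(\im x\to\pm\infty).
\]
This set does not depend on the time. For $C\in\M$, the problem $\RH_0(C)$
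asks for a pair $y=(y^r,y^l)$ of meromorphic row vectors such that
\begin{itemize}
\item[(R1)] $y^l=y^rC$;
\item[(R2)] the poles of $y^r$ lie in $b-\N$, and those of $y^l$ in $a+1+\N$;
\item[(R3)] $x^{-v}y^r$ and $(-x)^{-v}y^l$ are $O(|x|^{1/2})$ as $x\to\infty$
in $\re x\ge0$ and $\re x\le0$ respectively.
\end{itemize}
By (R1) the poles are simple, and (R3) extends to all right and left
half-planes respectively. The problem at time $n$ is denoted by $\RH_n(C)$.

\begin{lem}\label{lem:ell}
Let $y$ solve $\RH_0(C)$. Then $x^{-v}y^r$ and $(-x)^{-v}y^l$ have the same
asymptotic expansion $\sum_{k\ge0}y_{(k)}x^{-k}$ in their half-planes.
Moreover
\begin{equation}\label{eq:ell}
\ell(x):=\det\big(y^r(x);y^r(x+1)\big)\frac{\Gamma_a(x+1)}{\Gamma_b(x)}
=-\det\big(y^l(x);y^l(x+1)\big)\frac{\Gamma_b^*(x)}{\Gamma_a^*(x+1)}
\end{equation}
is a polynomial of degree at most $1$, and $\ell\equiv0$ if $y_{(0)}=0$.
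\end{lem}

\begin{proof}
By (R1) the difference of the two functions is exponentially small in
vertical strips as $\im x\to\pm\infty$. Subtract from them the Cauchy integral
of this jump along the rays $\pm i[R,\infty)$, with $R$ large. The result is
single valued and $O(|x|^{1/2})$ near $\infty$, hence holomorphic at $\infty$.
The Cauchy integral has an asymptotic expansion in $1/x$, uniformly because
the rays can be moved sideways. This proves the first claim.

The two expressions in \eqref{eq:ell} agree by (R1). The poles of the first
lie in $(a-1-\N)\cup(b-\N)$ and those of the second in $(a+\N)\cup(b+1+\N)$,
so $\ell$ is entire. The gamma factors are $O(x^{3-2v})$. The determinants are
$O(x^{2v-2})$, and $O(x^{2v-4})$ if $y_{(0)}=0$.
\end{proof}

We say that $y$ \emph{has coordinates} $(f,g)$ if $(f,g)$ is admissible,
$\ell\not\equiv0$ and
\begin{equation}\label{eq:coord}
y^r(f+1)=\rho\,y^r(f).
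\end{equation}
Then $f$ is the zero of $\ell$. This zero is simple, so $y^r(f)\neq0$. Hence
$y$ determines $(f,g)$.

\begin{prop}\label{prop:C}
Let $(f,g)$ be admissible.

{\rm(i)} There is a matrix $C\in\M$, holomorphic in $(f,g)$, such that the
solution space of $\RH_0(C)$ is one-dimensional. Its nonzero elements satisfy
$L_1[y]=0$ and have coordinates $(f,g)$.

{\rm(ii)} If $C'\in\M$ and $\RH_0(C')$ has a solution with coordinates
$(f,g)$, then $C'$ is conjugate to $C$ by a constant matrix.
\end{prop}

We call $C$ the \emph{connection matrix} of $(f,g)$, and write $C'\sim C$ for
constant conjugacy.

\begin{proof}
(i) Define monic quartic polynomials $\alpha,\beta$ by
\begin{align*}
(x-g-v)\alpha(x)&=A(x)(x-g)+\frac{vA(g+v)}{f-g-v}(x-f),\\
(x-g)\beta(x)&=B(x)(x-g-v)-\frac{vB(g)}{f-g}(x-f).
\end{align*}
Then
\begin{equation}\label{eq:L1b}
L_1[y]=\frac{A(x)y(x+1)-\alpha(x)y(x)}{x-f}
-\frac{\beta(x-1)y(x)-B(x-1)y(x-1)}{x-f-1}.
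\end{equation}
We have $\alpha(f)=\rho A(f)$, $\beta(f)=B(f)/\rho$ and
$\alpha\beta/(AB)=1+O(x^{-4})$. So $\gamma:=(\alpha\beta-AB)/(x-f)$ is a
polynomial of degree at most $3$. Let $z(x)$ be the first fraction in
\eqref{eq:L1b}. For $Y=(y;z)$ the equation $L_1[y]=0$ becomes
\begin{equation}\label{eq:sys}
Y(x+1)=\frac{M(x)}{A(x)}Y(x),\qquad
M=\begin{pmatrix}\alpha&x-f\\ \gamma&\beta\end{pmatrix},\qquad\det M=AB .
\end{equation}
Here $\alpha/A=1+v/x+O(x^{-2})$ and $\beta/A=1+(v+1)/x+O(x^{-2})$. Therefore
the substitution $Y=(\pm x)^v\diag(1,x)X$ gives
$X(x+1)=(I+O(x^{-2}))X(x)$. Convergent infinite products now yield solutions
\[
Y^r=x^v\diag(1,x)\big(I+O(1/x)\big),\qquad
Y^l=(-x)^v\diag(1,x)\big(I+O(1/x)\big)
\]
in right and left half-planes, holomorphic in $(f,g)$. By \eqref{eq:sys} they
continue meromorphically to $\C$. The matrices $Y^r$, $(Y^r)^{-1}$, $Y^l$,
$(Y^l)^{-1}$ have at most simple poles, lying in $b-\N$, $a-\N$, $a+1+\N$,
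$b+1+\N$ respectively. Also $\det Y^r=\Gamma_b/\Gamma_a$ and
$\det Y^l=-\Gamma_a^*/\Gamma_b^*$, because in each case the quotient of the
two sides is periodic and tends to $1$. Hence $C:=(Y^r)^{-1}Y^l\in\M$.

The first rows of $Y^r,Y^l$ solve $\RH_0(C)$ with $\ell=x-f$, and
\eqref{eq:coord} is the first row of \eqref{eq:sys} at $x=f$. For any other
solution $y$, the vector $y^r(Y^r)^{-1}=y^l(Y^l)^{-1}$ is entire, with
components $O(|x|^{1/2})$ and $O(|x|^{-1/2})$. So it is a constant multiple of
$(1,0)$.

(ii) Scale the given solution $y$ so that $\ell=x-f$. Cramer's relation among
the vectors $y(x-1),y(x),y(x+1)$ reads, for both $y^r$ and $y^l$,
\[
\frac{A(x)y(x+1)}{x-f}+\frac{B(x-1)y(x-1)}{x-f-1}
=\frac{U(x)\,y(x)}{(x-f)(x-f-1)},
\]
where $U=\det(y^r(x-1);y^r(x+1))\,\Gamma_a(x+1)/\Gamma_b(x-1)$. Rewriting $U$
in terms of $y^l$ shows, as for $\ell$, that $U$ is entire. Thus
$L_1[y]=\varepsilon(x)y$ with a scalar $\varepsilon$ holomorphic outside
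$\{f,f+1\}$. At these two points $y\ne0$, and $L_1[y]$ is regular by
\eqref{eq:coord} and \eqref{eq:L1b}. So $\varepsilon$ is entire.

By Lemma \ref{lem:ell} and \eqref{eq:L2}, $\ov y$ is $(\pm x)^{v-2}$ times an
asymptotic series in $1/x$. Insert this in \eqref{eq:L1}. The terms of order
$x^{v+1}$ cancel, and those of order $x^v$ carry the factor
$2v+1-4(a_0-b_0)=0$. Thus $L_1[y]=O(x^{v-1})$. As $y_{(0)}\ne0$, we get
$\varepsilon=O(1/x)$, so $\varepsilon=0$.

It follows that $(y^r;z^r)=Y^rT^r$ and $(y^l;z^l)=Y^lT^l$ with periodic
matrices $T^r,T^l$. They are entire and of polynomial growth, hence constant,
and they are invertible since $\ell\not\equiv0$. Then $C'=(T^r)^{-1}CT^l$, and
letting $\im x\to\infty$ gives $T^l=T^r$.
\end{proof}

\subsection{Proof of the connection preserving property}\label{subsec:pres}
Call a solution of \eqref{eq:P1}, \eqref{eq:P2} \emph{regular} if, for all
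$n$, every factor in these equations is finite and nonzero and
$f_n\notin(a+\Z)\cup(b+\Z)$. Since $v\notin\Z$, each half step of the
evolution is birational. So all initial values outside a countable union of
algebraic curves give regular solutions. We write
$\rho_n=(f_n-g_n)/(f_n-g_n-v_n)$.

\begin{thm}\label{thm:pres}
Let $(f_n,g_n)$ be a regular solution, and let $C$ be the connection matrix of
$(f_0,g_0)$. An admissible point at time $n$ has a connection matrix conjugate
to $C$ if and only if it equals $(f_n,g_n)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:C} (i), the class of the connection matrix determines
the point. So it suffices to prove that one step, say from $(f,g)=(f_0,g_0)$
to $(f_1,g_1)$, preserves the class. Let $y\neq0$ solve $\RH_0(C)$ and define
$\ov y$ by \eqref{eq:L2}. It has no pole at $f$ by \eqref{eq:coord}, and it is
$O(x^{v-2})$. Hence it solves $\RH_1(C)$. Multiplying $L_1[y]=0$ by
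$(x-g-v)(x-g-1)$ we obtain
\[
A(x)(x-g-1)\ov y(x)-B(x-1)(x-g-v)\ov y(x-1)+K(x)y(x)=0,
\]
where $K$ is a linear polynomial with $K(g+1)\ne0$. If
$\det(\ov y(x);\ov y(x+1))$ vanished identically, this relation would force
the same for $y$, which is false. Equation \eqref{eq:P2} says that
$K(f_1+1)=0$. Therefore
\[
\ov y(f_1+1)=\frac{B(f_1)(f_1-g-v+1)}{A(f_1+1)(f_1-g)}\,\ov y(f_1)
=\rho_1\ov y(f_1)
\]
by \eqref{eq:P1}. So $\ov y$ has coordinates $(f_1,g_1)$, and Proposition
\ref{prop:C} (ii) applies.
\end{proof}

The next lemma reverses the time.

\begin{lem}\label{lem:rev}
Let $(f_n,g_n)$ be a regular solution with connection matrix $C$. Then
\[
\wt f_{-n}:=f_n+n,\qquad \wt g_{-n}:=g_{n-1}+v_n+n+1
\]
is a regular solution for the parameters $(\wt a,\wt b)=(b,a)$, and its
connection matrix is conjugate to $CS_a/S_b$.
\end{lem}

\begin{proof}
Put $m=-n$. We have $\wt v_m=-v_n-1$, and
\[
\wt f_m-\wt g_m=f_n-g_{n-1}-v_n-1,\qquad \wt f_m-\wt g_{m-1}=f_n-g_n-v_n .
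\]
So the new equations \eqref{eq:P1}, \eqref{eq:P2} at time $m$ are the
reciprocals of the old ones at times $n$ and $n-1$ respectively. In particular
\begin{equation}\label{eq:rhorev}
\wt\rho_m=\rho_nA(f_n+n)/B(f_n).
\end{equation}
If $y\ne0$ solves $\RH_0(C)$, then
$(y^r\Gamma_a/\Gamma_b,\ y^l\Gamma_b^*/\Gamma_a^*)$ solves the problem with
parameters $(b,a)$ and matrix $CS_a/S_b$. By \eqref{eq:rhorev} it has
coordinates $(\wt f_0,\wt g_0)$. Apply Proposition \ref{prop:C} (ii).
\end{proof}

\section{Decomposition into hypergeometric factors}\label{sec:hyp}

In Section \ref{subsec:model} we compute the connection matrix of a quadratic
difference system. In Section \ref{subsec:dec} we write $C$ as a product of
two such matrices. Put $\sigma:=\diag(1,-1)$ and $D:=-\sigma$.

\subsection{The model system}\label{subsec:model}
Let $c$ be a quadruple in which no two entries differ by an integer. Call
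$\lambda$ \emph{non-special for $c$} if $2\lambda\notin\Z$ and
$\lambda+c_{ij}\notin\Z$ for $1\le i<j\le4$. For such $\lambda$ and
$\kappa\in\C^\times$ define
\begin{gather*}
E_c(x;\lambda):=\cos\pi(2x-2c_0+\lambda)
-\frac{\sum_{j=1}^4\sin\pi(\lambda-2c_j+2c_0)}{2\sin2\pi\lambda},\qquad
F_c(x;\lambda):=E_c(x;-\lambda),\\
\omega_c(\lambda):=\frac{4\prod_{i<j}\sin\pi(\lambda+c_{ij})}{\sin^22\pi\lambda},
\qquad
H_c(x;\lambda,\kappa):=\begin{pmatrix}E_c&\omega_c/\kappa\\ \kappa&F_c\end{pmatrix}.
\end{gather*}

\begin{lem}\label{lem:trig}
Let $H_0$ be a constant matrix. The matrix
\[
\tfrac12e^{\pi i\lambda\sigma}e^{2\pi i(x-c_0)}+H_0
+\tfrac12e^{-\pi i\lambda\sigma}e^{-2\pi i(x-c_0)}
\]
has determinant $4S_c$ if and only if it equals $H_c(x;\lambda,\kappa)$ for
some $\kappa$. Moreover
\begin{equation}\label{eq:Ec}
E_c(c_1;\lambda)=-\frac{2\prod_{j=2}^4\sin\pi(\lambda+c_{1j})}{\sin2\pi\lambda}.
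\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{eq:Ec} follows by expanding the product of three sines as a sum
of four sines. In the determinant, the coefficients of $e^{\pm4\pi ix}$ agree
with those of $4S_c$. The coefficients of $e^{\pm2\pi ix}$ give two linear
equations for the diagonal of $H_0$, whose unique solution gives $E_c,F_c$.
The determinant then differs from $4S_c$ by a constant. This constant is zero
exactly when the product of the off-diagonal entries is
$E_c(c_1)F_c(c_1)=\omega_c$.
\end{proof}

Now let $c_0=0$. Put $e_2:=\sum_{i<j}c_ic_j$ and $e_3:=c_{12}c_{13}c_{14}$; the
latter is the third elementary symmetric function of $c$. For
$q\in\C^\times$ put
\[
Q(x):=\begin{pmatrix}
x^2+\lambda x+\frac12(\lambda^2+e_2+e_3/\lambda)&
\prod_{i<j}(\lambda+c_{ij})/(4\lambda^2q)\\[1mm]
q&x^2-\lambda x+\frac12(\lambda^2+e_2-e_3/\lambda)
\end{pmatrix}.
\]
The identity
$\prod_{i<j}(\lambda+c_{ij})=\lambda^2(\lambda^2+e_2)^2-4c_1c_2c_3c_4\lambda^2-e_3^2$
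gives $\det Q=\prod_j(x-c_j)$.

We use the following classical theorem (\cite{Birkhoff}; see
\cite[Theorem 2.1]{Krichever}). Consider a difference system whose coefficient
is rational with simple poles and equals $I+\diag(k_1,k_2)/x+O(x^{-2})$, where
$k_1-k_2\notin\Z$. It has a unique formal solution
$(I+O(1/x))x^{\diag(k_1,k_2)}$, and unique meromorphic solutions which are
holomorphic, invertible and asymptotic to it in far right and far left
half-planes. After a scalar gauge transformation, this gives solutions of
$\Phi(x+1)=Q(x)\Phi(x)$ of the form
\[
\Phi^r=\wh\Phi^r(x)\,x^{\lambda\sigma}\,\Gamma(x)^2,\qquad
\Phi^l=\wh\Phi^l(x)\,(-x)^{\lambda\sigma}\,\Gamma(1-x)^{-2},
\]
where $\wh\Phi^r,\wh\Phi^l$ have one and the same expansion $I+\chi/x+\cdots$
in all right and left half-planes respectively. Substitution in the equation
gives
\begin{equation}\label{eq:chi}
\chi_{12}=-\frac{Q_{12}}{1+2\lambda},\qquad\chi_{21}=-\frac{q}{1-2\lambda}.
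\end{equation}
The matrices $(\Phi^r)^{-1}$ and $\Phi^l$ are entire, with
$\det\Phi^r=\Gamma_c$ and $\det\Phi^l=1/\Gamma_c^*$.

\begin{lem}\label{lem:model}
We have $-2\pi^2(\Phi^r)^{-1}\Phi^l=H_c(x;\lambda,\kappa)$ with
\[
\kappa=-2\pi^2q\,\frac{\Gamma(1-2\lambda)^2}{\prod_{i<j}\Gamma(1-\lambda+c_{ij})}.
\]
\end{lem}

\begin{proof}
The left side $H$ is entire and periodic with determinant $4S_c$, and
$H/\sin^2\pi x\to-2e^{\mp\pi i\lambda\sigma}$ as $\im x\to\pm\infty$. By Lemma
\ref{lem:trig}, $H=H_c(x;\lambda,\kappa)$ for some $\kappa$. The matrix
$H(c_1)$ has rank one and $\Phi^r$ is regular at $c_1+1$. So the rows of
$\Phi^l(c_1+1)$ are multiples of the first row of $H(c_1)$, and
\begin{equation}\label{eq:H12}
H_{12}\,\Phi^l_{11}(c_1+1)=E_c(c_1;\lambda)\,\Phi^l_{12}(c_1+1).
\end{equation}

The entries $\Phi^l_{11},\Phi^l_{12}$ solve the continuous Hahn difference
equation (cf.\ \cite{KS})
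\[
\mathcal D\varphi:=\varphi(x+1)-\big(2x^2-2x+1+\lambda(\lambda+1)+e_2\big)\varphi(x)
+\prod_j(x-1-c_j)\,\varphi(x-1)=0,
\]
which is invariant under $\lambda\to-1-\lambda$. We recall its classical
${}_3F_2(1)$ solution. The functions
$\psi_k:=1/\big(\Gamma(1+c_4-x)\Gamma(1-c_4-\lambda+k-x)\big)$ satisfy
\[
\mathcal D\psi_k=k(k-1-2\lambda)\psi_k-\prod_{j=1}^3(k-\lambda-c_{j4})\,\psi_{k+1}.
\]
Hence the factorial series
\[
\varphi_\lambda(x):=\sum_{k\ge0}
\frac{\prod_{j=1}^3(-\lambda-c_{j4})_k}{k!\,(-2\lambda)_k}\,\psi_k(x),
\]
which converges for $\re x<1+\re c_4$, solves $\mathcal D\varphi=0$. The
equation continues it to an entire function of $x$ and $c$. Gauss's summation
gives
\begin{equation}\label{eq:gauss}
\varphi_\lambda(c_1+1)=\frac{\Gamma(-2\lambda)}{\prod_{j=2}^4\Gamma(-\lambda-c_{1j})},
\end{equation}
first for $\re c_1<\re c_4$, and then for all $c$ by continuation.

On $c_1+1-\N$ the functions $\Phi^l_{11},\Phi^l_{12}$ form a basis of
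solutions. Along this set $\Gamma(1-x)^2\varphi_\lambda$ has an asymptotic
expansion $(-x)^\lambda(1+\cdots)$ in the powers $(-x)^{\lambda-k}$, as does
every convergent factorial series of this form. Since $2\lambda\notin\Z$,
comparison of expansions and \eqref{eq:chi} show that on this set
\[
\Phi^l_{11}=\varphi_\lambda,\qquad
\Phi^l_{12}=\frac{Q_{12}}{1+2\lambda}\,\varphi_{-1-\lambda}.
\]
Insert these, \eqref{eq:Ec} and \eqref{eq:gauss} in \eqref{eq:H12}, and use
$\Gamma(-z)\sin\pi z=-\pi/\Gamma(1+z)$. The result is
\[
H_{12}=-2\pi^2Q_{12}\,\frac{\Gamma(1+2\lambda)^2}{\prod_{i<j}\Gamma(1+\lambda+c_{ij})}.
\]
Exchanging the two basis vectors replaces $\lambda$ by $-\lambda$ and gives
the formula for $H_{21}$.
\end{proof}

\subsection{Decomposition of the connection matrix}\label{subsec:dec}
For $\theta\in\C$ put
\[
\lambda_a:=\frac{1-\theta}4,\qquad\lambda_b:=\frac{1+\theta}4 .
\]
Let $\Theta$ be the set of $\theta$ with $|\re\theta|\le1$ such that
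$\lambda_a$ is non-special for $a$ and $\lambda_b$ for $b$. It is a closed
strip with finitely many points removed. For
$(\theta,t)\in\Theta\times\C^\times$ put $H_a:=H_a(x;\lambda_a,1)$,
$H_b:=H_b(x;\lambda_b,t)$ and
\begin{equation}\label{eq:Cpm}
C_+(\theta,t):=\frac{H_bH_aD}{4S_a},\qquad C_-(\theta,t):=\frac{H_aH_bD}{4S_a}.
\end{equation}
Both belong to $\M$, by Lemma \ref{lem:trig} and the relations
$\lambda_a+\lambda_b=\frac12$ and $2(a_0-b_0)=v+\frac12$.

\begin{lem}\label{lem:dec}
In a holomorphic family of matrices $C\in\M$, the members which are not
conjugate to any $C_+(\theta,t)$ form an analytic subset. Where
$C\sim C_+(\theta,t)$ with $|\re\theta|<1$, the pair $(\theta,t)$ is unique
and depends holomorphically on the parameters of the family.
\end{lem}

\begin{proof}
Put $w=e^{2\pi ix}$ and $w_j=e^{2\pi ia_j}$. Then $\mathcal C:=4w^2S_aC$ is a
quartic polynomial in $w$, and $\mathcal C(w_j)$ has rank one. Choose
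generators $k_j$ of the kernels, locally holomorphic in the parameters. Let
$\Delta$ be the $4\times4$ determinant with columns $\binom{k_j}{w_jk_j}$. If
$\Delta\ne0$, there is a unique $R(w)=w^2I+R_1w+R_0$ with $R(w_j)k_j=0$ for
all $j$. Then $\det R=\prod_j(w-w_j)$, and $\mathcal CR^{-1}$ is a quadratic
polynomial. Since $\det R_0=e^{8\pi ia_0}$, we can write
\[
\operatorname{tr}R_0=2e^{4\pi ia_0}\cos2\pi\lambda_a,\qquad
0\le\re\lambda_a\le\tfrac12 .
\]
The condition $\theta=1-4\lambda_a\in\Theta$ says that $\operatorname{tr}R_0$
avoids a certain finite set. As $\Delta\cdot R_0$ is holomorphic, the
conditions $\Delta\ne0$ and $\theta\in\Theta$ together fail on an analytic
subset. We show that they characterize the conjugates of the matrices $C_+$.

Assume they hold. Conjugate $C$ so that
$R_0=e^{4\pi ia_0}e^{-2\pi i\lambda_a\sigma}$. By Lemma \ref{lem:trig}, after
a further diagonal conjugation,
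\[
\tfrac12e^{-2\pi ia_0}e^{\pi i\lambda_a\sigma}w^{-1}DRD=H_a .
\]
The matrix $4S_aCDH_a^{-1}$ then involves only $w^{-1},1,w$ and has
determinant $4S_b$. Its extreme coefficients are fixed by the limits of $C$ at
$\pm i\infty$, so they are those of $H_b$. By Lemma \ref{lem:trig} it equals
$H_b$ for some $t$.

Conversely, $C_+(\theta,t)$ has such a right factor $R$, coming from $H_aD$.
If $\Delta=0$, some nonzero row vector $r(w)$ of degree at most $1$ would
satisfy $r(w_j)k_j=0$ for all $j$. Then $rR^{-1}$ would be a nonzero
polynomial vanishing at $\infty$, which is impossible. So the above
construction recovers $(\theta,t)$ when $|\re\theta|<1$, and the last
assertion follows.
\end{proof}

\section{Asymptotics and connection formulas}\label{sec:main}

In Section \ref{subsec:large} we solve $\RH_n(C_+)$ for large $n$. In Section
\ref{subsec:conn} we deduce the behavior of the solutions and the connection
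formulas. For $(\theta,t)\in\Theta\times\C^\times$ define
\begin{equation}\label{eq:s}
s:=t\;\frac{\Gamma\big(\frac{1+\theta}2\big)^2}{\Gamma\big(\frac{1-\theta}2\big)^2}
\prod_{1\le i<j\le4}
\frac{\Gamma\big(\frac{3-\theta}4+b_{ij}\big)}{\Gamma\big(\frac{3+\theta}4+a_{ij}\big)}
\in\C^\times,\qquad Z:=s|n|^\theta,
\end{equation}
and, for $c=a,b$,
\[
\Lambda_c(U):=U-\frac{c_{12}c_{13}c_{14}}{2\lambda_c^2}
-\frac{\prod_{i<j}(\lambda_c+c_{ij})}{16\lambda_c^4\,U}.
\]

\subsection{The Riemann--Hilbert problem for large time}\label{subsec:large}
Put $\xi:=x-b_0$, $\eta:=x-a_0+n$ and $N:=\eta-\xi=n+b_0-a_0$. Implied
constants may depend on $a,b,\theta,t$.

\begin{prop}\label{prop:large}
Let $C=C_+(\theta,t)$. For large $n>0$ the solution space of $\RH_n(C)$ is
one-dimensional. For a generator $y$ we have $\ell\not\equiv0$ and
\begin{equation}\label{eq:ratio}
\frac{\ell(b_0)}{\ell(a_0-n)}
=Z\;\frac{(nZ)^{-1}\Lambda_b(nZ)+O(1/n)}{(-n/Z)^{-1}\Lambda_a(-n/Z)+O(1/n)} .
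\end{equation}
If $\ell$ has a zero $f\notin(a+\Z)\cup(b+\Z)$, then $y^r(f+1)=\rho y^r(f)$
for a unique $\rho\in\C$, and at $x=f$
\begin{equation}\label{eq:rho}
\begin{aligned}
\rho\,\eta^2&=\xi^2\big(1+O(1/n)\big)+O(1+|\xi|)&&\text{if }\re\xi\ge-n/2,\\
\xi^2/\rho&=\eta^2\big(1+O(1/n)\big)+O(1+|\eta|)&&\text{if }\re\xi\le-n/2 .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: removal of the poles.}
Let $Q_b,\Phi_b$ be the model with quadruple $(b_j-b_0)$, exponent $\lambda_b$
and $q=q_b$ chosen so that $\kappa=t$. Let $Q_a,\Phi_a$ be the model with
quadruple $(a_0-a_j)$, exponent $\lambda_a$ and $q=q_a$ chosen so that
$\kappa=1$. By Lemma \ref{lem:model}, $s=q_b/q_a$, and
\[
-2\pi^2\Phi_b^r(\xi)^{-1}\Phi_b^l(\xi)=H_b,\qquad
-2\pi^2\Phi_a^r(1-\eta)^{-1}\Phi_a^l(1-\eta)
=\begin{pmatrix}F_a&\omega_a\\1&E_a\end{pmatrix}=:H_a' .
\]
Since $H_a'=4S_aDH_a^{-1}D$, condition (R1) is equivalent to
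\begin{equation}\label{eq:mid}
y^rH_b=y^lH_a'D .
\end{equation}
Put $\Omega_b:=\{\re\xi>-3n/4\}$, $\Omega_a:=\{\re\xi<-n/4\}$ and
$\Sigma:=\Omega_a\cap\Omega_b$. Define row vectors $u^b,p^b$ on $\Omega_b$ and
$u^a,p^a$ on $\Omega_a$ by
\begin{equation}\label{eq:p}
\begin{aligned}
y^r&=u^b\,\Phi_b^r(\xi)\,\Gamma(\eta)^{-2},&
u^b&=p^b\,\eta^{\lambda_a\sigma},\\
y^l&=u^a\,\Phi_a^r(1-\eta)\,\Gamma(1-\xi)^{-2},\qquad&
u^a&=p^a\,(-\xi)^{\lambda_b\sigma}D .
\end{aligned}
\end{equation}
Then \eqref{eq:mid} becomes $p^bJ_b=p^aJ_a$ on $\Sigma$, where
\[
J_b:=\eta^{\lambda_a\sigma}\wh\Phi_b^l(\xi)\eta^{-\lambda_a\sigma},\qquad
J_a:=(-\xi)^{\lambda_b\sigma}D\wh\Phi_a^l(1-\eta)D
(1-1/\eta)^{\lambda_a\sigma}(-\xi)^{-\lambda_b\sigma}.
\]

Let $y$ solve $\RH_n(C)$. The two sides of \eqref{eq:mid} have disjoint sets
of poles, so they are entire. Hence the poles of
$y^r(\Phi_b^r)^{-1}=-y^rH_b(\Phi_b^l)^{-1}/(2\pi^2)$ lie both in $b-\N$ and in
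$b+1+\N$, and there are none. Thus $p^b$ is holomorphic on the closure of
$\Omega_b$, and likewise $p^a$ on that of $\Omega_a$. Since $2N=-v_n-\frac12$,
Lemma \ref{lem:ell} and Stirling's formula give, for fixed $n$ and
$x\to\infty$,
\[
p^b=\big(y_{(0)}+O(1/x)\big)\diag(1/x,1)\;
x^{\lambda_a\sigma}\big(I+O(1/x)\big)x^{-\lambda_a\sigma},
\]
and similarly for $p^a$. Because $0\le2\re\lambda_a,2\re\lambda_b\le1$, the
first components of $p^b,p^a$ are $O(1/x)$, and the second components tend to
one and the same constant $k$.

Conversely, take holomorphic $p^b,p^a$ with $p^bJ_b=p^aJ_a$, whose first
components are $O(|x|^{-1/2})$ and whose second components are bounded. Then
\eqref{eq:p} defines $y^r$ on $\Omega_b$ and $y^l$ on $\Omega_a$, and (R1)
continues them to $\C$. The continuation adds only poles of $y^r$ in
$(b+\Z)\cap\Omega_a$ and of $y^l$ in $(a+\Z)\cap\Omega_b$, since the two sides
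of \eqref{eq:mid} are holomorphic on $\Omega_b$ and $\Omega_a$ respectively.
So (R2) holds, and the same computation at $\infty$ gives (R3).

\emph{Step 2: a contraction.}
Put $d:=1+|\xi|/n$ and
$\mu:=n^{-1-2\re\lambda_a}+n^{-1-2\re\lambda_b}\le2/n$. On $\Sigma$ both
$|\xi|$ and $|\eta|$ are comparable to $nd$. Hence, uniformly in $n$,
\[
J_a-I,\ J_b-I=\begin{pmatrix}O(1/nd)&O(1)\\O(\mu/d)&O(1/nd)\end{pmatrix}.
\]
More precisely, put $\chi_b:=-q_b/(2\lambda_a)$ and
$\chi_a:=-q_a/(2\lambda_b)$. By \eqref{eq:chi},
\begin{equation}\label{eq:J21}
(J_b)_{21}=\chi_b\frac{\eta^{-2\lambda_a}}{\xi}+O\Big(\frac\mu{nd}\Big),\qquad
(J_a)_{21}=\chi_a\frac{(-\xi)^{-2\lambda_b}}{\eta}+O\Big(\frac\mu{nd}\Big).
\end{equation}

Let $h$ be holomorphic on $\Sigma$ with $|h|\le d^{-\nu}$, where
$\nu\in\{\frac12,1\}$. Then $h=h^b-h^a$ with unique $h^b,h^a$ holomorphic on
$\Omega_b,\Omega_a$ and vanishing at $\infty$, and $h^b,h^a=O(d^{-\nu/2})$
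uniformly in $n$. Indeed, in the variable $\xi/n$ they are the Cauchy
integrals of $h$ along the lines of real part $-\frac23$ and $-\frac13$. These
are $O(d^{-\nu}\log(1+d))$ for real part $\ge-\frac12$ and $\le-\frac12$
respectively. On the rest of the domains use $h=h^b-h^a$. Uniqueness is
Liouville's theorem.

Consider the Banach space of holomorphic pairs $p=(p^b,p^a)$ for which
$m_1:=\sup d^{1/2}|p_1|$ and $m_2:=\sup|p_2|$ are finite, the suprema being
taken over both members. Put
\[
h:=p^a(J_a-I)-p^b(J_b-I),\qquad\mathcal Kp:=(h^b,h^a).
\]
By Step 1, the solutions of $\RH_n(C)$ correspond exactly to the solutions of
$p=(0,k)+\mathcal Kp$ with $k\in\C$. The above bounds give
\[
m_1(\mathcal Kp)=O(m_1/n+\mu m_2),\qquad m_2(\mathcal Kp)=O(m_1+m_2/n).
\]
So $\|\mathcal K\|=O(n^{-1/2})$ for the norm $n^{1/2}m_1+m_2$. Hence for large
$n$ there is exactly one solution for each $k$. We take $k=1$. Then
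$m_2=O(1)$, and the same bounds give
\begin{equation}\label{eq:p2}
m_1=O(\mu),\qquad p_2^b,\ p_2^a=1+O(1/n).
\end{equation}
Consequently $h_1=(J_a)_{21}-(J_b)_{21}+O(\mu/nd)$. The main terms in
\eqref{eq:J21} can be split explicitly, and we obtain
\begin{equation}\label{eq:p1}
\begin{aligned}
p_1^b&=\chi_a\frac{N^{-2\lambda_b}}{\eta}
-\chi_b\frac{\eta^{-2\lambda_a}-N^{-2\lambda_a}}{\xi}+O(\mu/n),\\
p_1^a&=\chi_b\frac{N^{-2\lambda_a}}{\xi}
-\chi_a\frac{(-\xi)^{-2\lambda_b}-N^{-2\lambda_b}}{\eta}+O(\mu/n).
\end{aligned}
\end{equation}

\emph{Step 3: the coordinates.}
By \eqref{eq:p2} and \eqref{eq:p1},
\begin{align*}
n^{\lambda_a}u^b&=\Big(-\frac{q_b}{2\lambda_b\,nZ},\ 1\Big)+O(1/n)
&&\text{at }\xi=0,1,\\
n^{\lambda_b}u^a&=\Big(-\frac{q_aZ}{2\lambda_a\,n},\ 1\Big)+O(1/n)
&&\text{at }\eta=0,1 .
\end{align*}
These vectors are bounded, since $|\re\theta|\le1$. Substituting \eqref{eq:p}
in \eqref{eq:ell} at time $n$, we get
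\begin{align*}
\ell(x)&=\det\big(u^b(x);\,u^b(x+1)Q_b(\xi)\big)
\frac{\Gamma_a(x+n+1)}{\Gamma(\eta)^2\Gamma(\eta+1)^2}\\
&=\det\big(u^a(x+1);\,u^a(x)Q_a(-\eta)\big)
\frac{\Gamma_b^*(x)}{\Gamma(-\xi)^2\Gamma(1-\xi)^2}.
\end{align*}
Use the first line at $\xi=0$ and the second at $\eta=0$. In both cases the
gamma factor is $n^2(1+O(1/n))$. For $u=(\tau,1)$ we have
$\det(u;uQ(0))=Q_{12}\tau^2-e_3\tau/\lambda-q$. Therefore
\begin{align*}
\ell(b_0)&=-q_b\,n^{2-2\lambda_a}\big[(nZ)^{-1}\Lambda_b(nZ)+O(1/n)\big],\\
\ell(a_0-n)&=-q_a\,n^{2-2\lambda_b}\big[(-n/Z)^{-1}\Lambda_a(-n/Z)+O(1/n)\big].
\end{align*}
At least one bracket tends to $1$. So $\ell\not\equiv0$, and \eqref{eq:ratio}
follows.

Finally let $f$ be as in the statement. By \eqref{eq:p} and \eqref{eq:p2},
$y^r(f)\neq0$, so $\rho$ exists and is unique. In the two cases of
\eqref{eq:rho}, its defining relation reads
\[
u^b(f+1)Q_b(\xi)=\rho\,\eta^2u^b(f),\qquad
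\xi^2u^a(f+1)=\rho\,u^a(f)Q_a(-\eta)
\]
respectively. By \eqref{eq:p2}, for $u=u^b,u^a$ we have
$u_2(f+1)/u_2(f)=1+O(1/n)$ and $u_1/u_2=O(d^{1/2})$. Taking second components
gives \eqref{eq:rho}.
\end{proof}

\subsection{Proof of the connection formulas}\label{subsec:conn}

\begin{thm}\label{thm:asym}
Fix a sign $\pm$. Let $(f_n,g_n)$ be a regular solution whose connection
matrix is conjugate to $C_\pm(\theta,t)$, and let $Z=s|n|^\theta$ be given by
\eqref{eq:s}. Then the following holds as $n\to\pm\infty$.

{\rm(i)} If $|\re\theta|<1$, then
\[
\frac{f_n}{f_n+n}=Z\big(1+O(|n|^{|\re\theta|-1})\big),\qquad
\frac{f_n-g_n}{f_n-g_n-v_n}=Z^2\big(1+O(|n|^{|\re\theta|-1})\big).
\]

{\rm(ii)} If $\re\theta=-1$, then
\[
f_n=b_0+\Lambda_b(nZ)+O(1/n),\qquad g_n=f_n+O(1/n).
\]

{\rm(iii)} If $\re\theta=1$, then
\[
f_n=a_0-n+\Lambda_a(-n/Z)+O(1/n),\qquad g_n=f_n-v_n+O(1/n).
\]
\end{thm}

\begin{proof}
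Take the sign $+$. By Theorem \ref{thm:pres}, the generator in Proposition
\ref{prop:large} has coordinates $(f_n,g_n)$. So the left side $\zeta$ of
\eqref{eq:ratio} equals $\xi/\eta$ at $x=f_n$, which gives
\[
\xi=\frac{N\zeta}{1-\zeta},\qquad\eta=\frac N{1-\zeta}.
\]
In case (i), \eqref{eq:ratio} gives $\zeta=Z(1+O(n^{|\re\theta|-1}))$. Hence
$1/\xi$ and $1/\eta$ are $O(n^{|\re\theta|-1})$, and the two formulas follow
with \eqref{eq:rho}. In case (ii), $|nZ|$ is constant and
$n\zeta=\Lambda_b(nZ)+O(1/n)$, which gives $f_n$. Then \eqref{eq:rho} gives
$\rho_n=O(n^{-2})$, so $f_n-g_n=v_n\rho_n/(\rho_n-1)=O(1/n)$. In case (iii) we
get in the same way $-n/\zeta=\Lambda_a(-n/Z)+O(1/n)$ and
$1/\rho_n=O(n^{-2})$.

Take the sign $-$. By Lemma \ref{lem:rev}, the reversed solution has the
connection matrix $H_aH_bD/(4S_b)$. Up to diagonal conjugation this is
$C_+(-\theta,1/t)$ for the parameters $(b,a)$, and its constant \eqref{eq:s}
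is $1/s$. The case already proved now gives all the formulas for $f_n$, and
with \eqref{eq:rhorev} it gives the second formula in (i). In cases (ii) and
(iii) it gives $g_{n-1}=f_n+O(1/n)$ and $g_{n-1}=f_n-v_n-1+O(1/n)$
respectively. These imply the formulas for $g_n$, because $f_{n+1}-f_n$ is
$O(1/n)$ in case (ii) and $-1+O(1/n)$ in case (iii).
\end{proof}

Call a regular solution \emph{generic} if its connection matrix satisfies
\begin{equation}\label{eq:both}
C\sim C_+(\theta_+,t_+)\sim C_-(\theta_-,t_-)
\end{equation}
for some $(\theta_\pm,t_\pm)\in\Theta\times\C^\times$. Let $s_\pm$ be given by
\eqref{eq:s}. For $c=a,b$ let $E_c^\pm(x),F_c^\pm(x),\omega_c^\pm$ denote
$E_c,F_c,\omega_c$ at the value of $\lambda_c$ belonging to $\theta_\pm$. Put
\[
P_j:=\frac{t_+\omega_a^++F_a^+(b_j)F_b^+(b_j)}{t_+E_a^+(b_j)+F_b^+(b_j)},\qquad
P':=\frac{\omega_b^-+t_-F_a^-(a_1)F_b^-(a_1)}{E_b^-(a_1)+t_-F_a^-(a_1)},
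\]
regarded as points of $\mathbb P^1$, and
$[z_1,z_2,z_3,z_4]:=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}$.
We can now state our main theorem.

\begin{thm}\label{thm:main}
Assume \eqref{eq:gen}.

{\rm(i)} For almost every initial value $(f_0,g_0)\in\C^2$ the solution of
\eqref{eq:P1}, \eqref{eq:P2} is generic. Thus it has the asymptotics of
Theorem \ref{thm:asym} at both ends, with constants $(\theta_+,s_+)$ and
$(\theta_-,s_-)$.

{\rm(ii)} A generic solution is determined by $(\theta_+,s_+)$, and almost
every point of $\Theta\times\C^\times$ occurs as $(\theta_+,s_+)$.

{\rm(iii)} For every generic solution,
\begin{gather}
\frac{\cos2\pi b_{12}+\sin\frac{\pi\theta_-}2}{\cos2\pi b_{13}+\sin\frac{\pi\theta_-}2}
=\frac{\sin\pi(b_1-b_3)\sin\pi(b_2-b_4)}{\sin\pi(b_1-b_2)\sin\pi(b_3-b_4)}\;
[P_1,P_2,P_3,P_4],\label{eq:conn1}\\[1mm]
[F_b^-(b_1),F_b^-(b_2),F_b^-(b_3),P']=[P_1,P_2,P_3,F_a^+(a_1)].\label{eq:conn2}
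\end{gather}
The left sides are nonconstant linear fractional functions of
$\sin\frac{\pi\theta_-}2$ and of $t_-$ respectively. So \eqref{eq:conn1},
\eqref{eq:conn2} and \eqref{eq:s} give $(\theta_-,s_-)$ explicitly in terms of
$(\theta_+,s_+)$.
\end{thm}

The value $\sin\frac{\pi\theta_-}2$ determines $\theta_-$ if
$|\re\theta_-|<1$. On the boundary of the strip it leaves two choices. They
correspond to the two orderings of the eigenvalues of $R_0$ in Lemma
\ref{lem:dec}, and either may be used.

\begin{proof}
Take $\theta\in\Theta\setminus\mathbb R$ with $0<|\re\theta|<1$, and any
$t\in\C^\times$. For large $n$, Proposition \ref{prop:large} gives a solution
of $\RH_n(C_+(\theta,t))$. By \eqref{eq:ratio} its polynomial $\ell$ has a
zero $f$, with $f\sim nZ$ if $\re\theta<0$ and $f+n\sim-n/Z$ if
$\re\theta>0$. As $\theta$ is not real, $\im f$ is unbounded. So
$f\notin(a+\Z)\cup(b+\Z)$ for infinitely many $n$. For large such $n$,
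\eqref{eq:rho} gives $\rho\sim Z^2$, hence $\rho\ne0,1$, and the solution has
admissible coordinates. By Proposition \ref{prop:C} (ii) we conclude:
\begin{itemize}
\item[($*$)] $C_+(\theta,t)$ is conjugate to the connection matrix of an
admissible point at some time $n$.
\end{itemize}

(i) Fix one such $n$. The admissible points at time $n$ form a connected open
set. By Lemma \ref{lem:dec} and ($*$), those whose connection matrix is not
conjugate to any $C_+$ form a proper analytic subset, which is a null set. The
evolution from time $0$ to time $n$ is birational. So by Theorem
\ref{thm:pres}, almost every solution is regular and has $C\sim C_+$. Applying
this to the parameters $(b,a)$ and using Lemma \ref{lem:rev}, we get the same
for $C_-$.

(ii) The pair $(\theta_+,s_+)$ determines the class of $C$, and hence the
solution, by Theorem \ref{thm:pres}. At each time, the admissible points which
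do not lie on a generic solution form a null set, by (i). Its image under the
holomorphic map $(\theta,t)$ of Lemma \ref{lem:dec} is null. By ($*$), every
pair considered there which avoids these countably many null sets belongs to a
generic solution.

(iii) At the eight points $a_i,b_j$ the matrices $H_b^+H_a^+$ and
$H_a^-H_b^-$ have rank one. Represent the line spanned by a row $(r_1,r_2)$ by
$r_2/r_1$. The row space of $H_b^+H_a^+$ is spanned by $(t_+,F_b^+)H_a^+$ at
$b_j$ and by $(1,F_a^+)$ at $a_1$. This gives the points $P_j$ and
$F_a^+(a_1)$. The row space of $H_a^-H_b^-$ is spanned by $(t_-,F_b^-)$ at
$b_j$ and by $(1,F_a^-)H_b^-$ at $a_1$. This gives the points
$F_b^-(b_j)/t_-$ and $P'/t_-$. By \eqref{eq:both} the two configurations are
projectively equivalent, so their cross ratios agree. Now
\[
F_b(b_i)-F_b(b_j)=2\sin\pi(\lambda_b-b_{ij})\sin\pi(b_i-b_j)\neq0\qquad(i\ne j),
\]
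so the cross ratios are defined, and \eqref{eq:conn2} follows. Formula
\eqref{eq:conn1} follows from the same identity together with
\[
2\sin\pi(\lambda_b-b_{ij})\sin\pi(\lambda_b+b_{ij})
=\cos2\pi b_{ij}+\sin\tfrac{\pi\theta}2 .
\]
The left side of \eqref{eq:conn1} is nonconstant because
$\cos2\pi b_{12}\ne\cos2\pi b_{13}$ by \eqref{eq:gen}. As a linear fractional
function of $t_-$, the point $P'$ has determinant $4F_a^-(a_1)S_b(a_1)$. This
is nonzero, since $E_a^-(a_1)F_a^-(a_1)=\omega_a^-\ne0$.
\end{proof}

\section{Concluding Remarks}\label{sec:cr}

Formulas \eqref{eq:conn1} and \eqref{eq:conn2} express the single relation
\[
H_b^+H_a^+D\sim H_a^-H_b^-D .
\]
As $n$ runs from $+\infty$ to $-\infty$, the four points $a_i-n$ pass from the
left of the points $b_j$ to their right. The whole effect of this passage on
the solution is to exchange the order of the two hypergeometric factors of the
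connection matrix. The gamma functions in \eqref{eq:s} play the same role as
those in Jimbo's formula for ${\rm P_{VI}}$ \cite{Jimbo}.

We have not treated parameters violating \eqref{eq:gen}, nor the null set of
non-generic solutions. By the proof of Lemma \ref{lem:dec}, a regular solution
is excluded at a given end only if $\Delta=0$, or $\theta=\pm1$, or
$\omega_a\omega_b=0$. The degenerations to types $d$-$E_6^{(1)}$,
$d$-$D_4^{(1)}$ and $d$-$A_3^{(1)}$ in \cite{Nagao} send parameters to
infinity. Our estimates are not uniform in such limits, so these types need a
separate analysis.

\end{document}
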